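# The size Ramsey formula for star forests fails for four colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burr, Erdős, Faudree, Rousseau and Schelp conjectured a formula for the size Ramsey number of two star forests. Davoodi, Javadi, Kamranian and Raeisi conjectured that it extends to any number $q$ of colours. We disprove their conjecture for every $q\ge4$. We also prove the formula for two arbitrary star forests and one matching. This is sharp: our four-colour counterexample consists of two star forests and two matchings.

## 1. Introduction

Write $G\to(F_1,\dots,F_q)$ if every $q$-colouring of $E(G)$ contains, for some $c$, a copy of $F_c$ in colour $c$. The size Ramsey number $\hat r(F_1,\dots,F_q)$ is the least number of edges of such a simple graph $G$. We use $+$ for disjoint union and $P_n$ for the path on $n$ vertices.

Let $F_c$ be a star forest with components $K_{1,a_{c,i}+1}$ for $0\le i<s_c$, where $a_{c,0}\ge a_{c,1}\ge\dots\ge0$. Define
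$$\ell_k=1+\max\Big\{\sum_c a_{c,i_c}:\sum_c i_c=k\Big\},\qquad L=L(F_1,\dots,F_q)=\sum_{k=0}^{\sum_c(s_c-1)}\ell_k .$$
The disjoint union of the stars $K_{1,\ell_k}$ shows that $\hat r\le L$. Indeed, taken in order, each star supplies the next component of some $F_c$ in colour $c$.

**Conjecture** (Davoodi, Javadi, Kamranian and Raeisi [5]). *For all star forests, $\hat r(F_1,\dots,F_q)=L$.*

### Previous results

The case $q=2$ is the 1978 conjecture of Burr et al. [3], also known as Erdős Problem 561. They proved it when each forest is uniform, that is, has isomorphic components. Győri and Schelp [7] proved it when $\binom{\ell_k}2>\sum_{i\ge k}\ell_i$ for all $k$. Further cases appear in [5], and You [13] settled the case in which one forest has two components.

Jiang et al. [8] recently reported a manuscript with a full proof for $q=2$. I have not seen that manuscript and do not use it, and I claim no priority for $q=2$.

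For general $q$, Zhang [14] proved the formula for uniform forests, and Fu, Luo and Ni [6] determined the extremal graphs in that case. Other cases are listed in [5], including the case in which all stars have odd size.

### New results

**Theorem A.** *The conjecture is false for every $q\ge4$. More precisely:*

1. *Let $m=q-1\ge3$ and $k=\lfloor m/3\rfloor$. Then*
$$mC_5\to(P_3+mK_2,\;P_3+kK_2,\;2K_2,\dots,2K_2),$$
*where $2K_2$ occurs $m-1$ times. The host has $5m$ edges, while $L=5m+k$.*
2. *Let $b\ge36$ be even, let $m\ge1$, and put $F=K_{1,3}+2K_2$. Then*
$$K_{b+2m+1}\to(P_3,\;K_{1,b},\;F,\dots,F),$$
*where $F$ occurs $m$ times. The host has $L-\big(m+1-\binom b2\big)$ edges.*

Part 1 gives $\hat r\le\frac{15}{16}L$ whenever $3\mid m$. Part 2 shows that the formula can fail even when no forest is a matching and every $\ell_k$ is large.

**Theorem B.** *Let $q\ge2$, let $F_1,F_2$ be arbitrary star forests, and let $F_3,\dots,F_q$ be matchings. Then $\hat r(F_1,\dots,F_q)=L$, except possibly when $q\ge4$ and the largest components of $F_1$ and $F_2$ are both $P_3$.*

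Theorem B strictly extends the two-colour statement, and Theorem A shows that its exception is needed. The case of three forests, none of them a matching, remains open.

### Method

Two ideas used below also appear in the work of Boyadzhiyska, Clemens, Gupta and Rollin [1] on Ramsey equivalence.

The first is that switching colours along an alternating walk changes colour degrees only at its ends [1, §3]. Following [1], we switch such walks to prove one case of Lemma 1. That lemma and the Gallai–Edmonds theorem reduce the obstructions to colouring with bounded degrees to nearly regular graphs of odd order.

The second is that regular graphs of odd order are Ramsey for suitable pairs of even stars [1, §2]. Theorem A uses these obstructions to save edges. Theorem B shows that, in its range, they never save any.

Vertex deletion is used as in [5], and factor-critical components also appear in [13].

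## 2. Proof of Theorem A

**Part 1.** The sequence $(\ell_i)$ consists of $m$ threes, $m$ twos and $k$ ones, so $L=5m+k$.

Let $\nu$ and $\tau$ denote the matching number and the vertex cover number. Put $f(h)=\max\{\lfloor3h/2\rfloor,h+1\}$.

*Claim. If $H\subseteq mC_5$ is not a matching and contains no $P_3+hK_2$, then $\tau(H)\le f(h)$.*

Take a maximum matching $M$ of $H$. An edge outside $M$ forms a $P_3$ with an edge of $M$, and this $P_3$ meets at most one other edge of $M$. Hence $\nu(H)\le h+1$.

The components of $H$ are paths and 5-cycles, so $\tau(H)\le\frac32\nu(H)$. This suffices if $\nu(H)\le h$. If $\nu(H)=h+1$, then no component is a 5-cycle, because $C_5\supseteq P_3+K_2$. So $\tau(H)=h+1$, and the claim follows.

Suppose that a colouring of $mC_5$ avoids all the forests. Each of the last $m-1$ colour classes is empty or a star.

If neither colour 1 nor colour 2 is a matching, then
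$$3m=\tau(mC_5)\le f(m)+f(k)+m-1 .$$
But $f(m)+f(k)\le2m$. For $k\ge2$ this follows from $\frac32(m+k)\le2m$, and for $m=3,4,5$ the sums are $6,8,9$. This is a contradiction.

So one of these two colour classes is a matching. Let $H$ be the other. On a cycle containing none of the stars, $H$ contains $P_3+K_2$. On a cycle containing exactly one star, $H$ has an edge. Thus a cycle containing $i$ stars contributes at least $2-i$ disjoint edges to $H$, and $\nu(H)\ge2m-(m-1)=m+1$.

Some cycle contains no star, so $H\supseteq P_3+mK_2$. This is forbidden in both colours.

**Part 2.** Here $\ell_i=b+1+2(m-\lceil i/2\rceil)$ for $0\le i\le2m$. Hence
$$L=(b+1)(2m+1)+2m^2=\binom{b+2m+1}{2}+m+1-\binom b2 .$$

Suppose that a colouring avoids all the forests. Let $H$ be one of the last $m$ colour classes, and let $U_H$ be its set of vertices of degree at least 7. Since $F$ has eight vertices, stars centred in $U_H$ can be completed greedily. Therefore $|U_H|\le2$, and the following hold.

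- If $|U_H|=2$, then $H-U_H$ has no edges.
- If $|U_H|=1$, then $H-U_H$ has no $2K_2$, so it has at most 6 edges.
- If $U_H=\emptyset$, then $\Delta(H)\le2$ or $e(H)\le36$. Indeed, deleting the vertices of a $K_{1,3}$ leaves no $2K_2$, which gives $\tau(H)\le6$.

Put $w=\sum_H|U_H|\le2m$. Delete exactly $w$ vertices, including all the sets $U_H$. There remain $h=b+2m+1-w\ge37$ vertices.

On these vertices, colour 1 has at most $h/2$ edges, colour 2 has at most $(b-1)h/2$, and each $H$ has at most $(2-|U_H|)h/2$. These bounds sum to $\binom h2$, so all are attained. Then no $U_H$ has size 1, so $w$ is even and $h$ is odd. But then colour 1 cannot have $h/2$ edges. ∎

## 3. Colouring lemmas

Until Section 6, all colourings are red/blue. A set $X$ *dominates* $T$ if each vertex of $T$ lies in $X$ or has a neighbour in $X$. We use the following known results.

- **Petersen** (see [11]). A regular multigraph of even degree, with loops allowed, decomposes into 2-factors.
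- **Gallai–Edmonds** (see [11]). Every graph $G$ has a vertex set $A$ such that each component of $G-A$ has a perfect matching or is factor-critical, and $A$ can be matched into distinct factor-critical components. (A graph is *factor-critical* if deleting any vertex leaves a graph with a perfect matching.)
- **Lovász** [10]. If $\Delta(H)\le i+j+1$, then $V(H)$ splits into two sets inducing maximum degrees at most $i$ and $j$.
- **Reed** [12] and **Bujtás** [2]. An $n$-vertex graph has a dominating set of size at most $3n/8$ if its minimum degree is at least 3, and at most $n/3$ if it is at least 5.

A *type* is a pair $(a,b)$ of nonnegative integers, and its *level* is $a+b$. It is *mixed* if $ab>0$ and *pure* otherwise. A graph is *$(a,b)$-colourable* if it has a colouring with red degrees at most $a$ and blue degrees at most $b$.

**Lemma 1.** *Let $\Delta(H)\le d=a+b$. Then $H$ is $(a,b)$-colourable if the type is pure, if $a$ and $b$ are both even, or if some matching covers all vertices of degree $d$.*

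For regular graphs, the case of odd $a,b$ follows from a theorem of Katerinis [9]. We give a switching proof.

*Proof.* The pure case is trivial. Otherwise, take two copies of $H$ and join the two copies of each vertex $v$ by $d-\deg v$ parallel edges. It suffices to colour this $d$-regular multigraph.

If $a,b$ are even, apply Petersen's theorem. In the remaining cases, the given matching extends to a perfect matching $M$ of the multigraph. If exactly one of $a,b$ is odd, give $M$ that colour and apply Petersen's theorem to the rest.

Suppose both are odd. Colour $M$ red and everything else blue. At each vertex, link the red edge to one blue edge. Following the links partitions the edges into alternating trails. Those that do not close up through links begin and end with blue edges, and each vertex occurs as an end exactly $d-2$ times.

Replace each such trail by an edge joining its ends. The resulting $(d-2)$-regular multigraph has an $(a-1)$-factor. Switch the colours along the corresponding trails. Red degrees are unchanged at links and rise by one at each end. So every red degree becomes $a$. ∎

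**Lemma 2.** *Let $\Delta(G)\le d$. There are a vertex set $S$ and a family $\mathcal Q$ of factor-critical components of $G-S$ with the following properties, where $\delta=|\mathcal Q|-|S|$.*

1. *Every vertex of every member of $\mathcal Q$ has degree $d$ in $G$.*
2. *Deleting at most $\delta$ vertices makes $G$ colourable for every type of level $d$.*
3. *If exactly $R$ members of $\mathcal Q$ are components of $G$, then either $R<\delta$, or $R=\delta$ and $S=\emptyset$.*

*Proof.* Take the Gallai–Edmonds set $A$, and form the bipartite adjacency graph between $A$ and the factor-critical components. Call a component *full* if all its vertices have degree $d$ in $G$. Choose an inclusion-minimal family $\mathcal Q$ of full factor-critical components maximising $|\mathcal Q|-|N(\mathcal Q)|$, and put $S=N(\mathcal Q)$. This gives properties 1 and 3.

By the deficiency form of Hall's theorem, some matching of the bipartite graph covers all but $\delta$ full factor-critical components. Augment it to a maximum matching. This covers $A$ and still covers those components.

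Extend it to a matching of $G$ that misses just one vertex in each unmatched factor-critical component, choosing a vertex of degree below $d$ where possible. At most $\delta$ vertices of degree $d$ are missed. Delete them and apply Lemma 1. ∎

### Cheap graphs

Let $\nu_a(H)$ be the largest number of vertex-disjoint copies of $K_{1,a+1}$ in $H$. Call $H$ *$c$-cheap* for the type $(a,b)$ if, for all integers $x,y\ge0$ with $x+y=c$, it has a colouring with
$$\nu_a(\text{red})\le x,\qquad \nu_b(\text{blue})\le y.$$
This property is preserved when $a$, $b$ or $c$ increases.

Call $H$ *strongly $c$-cheap* if $H-v$ is $(c-1)$-cheap for some vertex $v$. Such a graph is $c$-cheap: give all edges at $v$ a colour with a positive allowance. In particular, if $c\ge1$ and deleting at most $c$ vertices makes $H$ colourable for the type, then $H$ is strongly $c$-cheap.

Now let $H$ have $n$ vertices and maximum degree at most $d$. With at most $d$ deletions we can isolate one further vertex. Repeating this gives:

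**(I)** *Deleting at most $y$ suitable vertices leaves at most $\max\{0,n-y-\lfloor y/d\rfloor\}$ non-isolated vertices.*

As in the construction of Cockayne and Lorimer [4], give the edges at the deleted vertices one colour and all remaining edges the other. This shows that if no colouring exists for $(x,y)$, then
$$(a+2)(x+1)+y+\lfloor y/d\rfloor\le n,\qquad (b+2)(y+1)+x+\lfloor x/d\rfloor\le n. \tag{1}$$
Drop the floor terms and add with weights $b+1$ and $a+1$. It follows that $H$ is $c$-cheap whenever
$$c+2>\kappa(a,b)\,(n+1),\qquad\text{where }\ \kappa(a,b)=\frac{a+b+2}{(a+2)(b+2)-1}. \tag{2}$$

**Lemma 3.** *Let $T$ be a set of vertices of degree at least $h$ in an $n$-vertex graph. Let $k$ be the largest number of vertices of $T$ with pairwise disjoint closed neighbourhoods. Then $T$ can be dominated by at most $(|T|+k)/2$ vertices, and also by at most $(n-(h-2)k)/2$ vertices.*

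*Proof.* Pair up vertices of $T$ with intersecting closed neighbourhoods for as long as possible. At most $k$ remain, and one vertex dominates each pair. This proves the first bound.

For the second, take $k$ vertices of $T$ with disjoint closed neighbourhoods. Apply the first bound to the at most $n-(h+1)k$ vertices of $T$ that they do not dominate. ∎

### Pieces

Fix $d\ge2$. A *piece* is a factor-critical graph $Q$ on $n=2r+1$ vertices with
$$\Delta(Q)\le d\qquad\text{and}\qquad \partial:=dn-2e(Q)<d.$$
Then $\partial\equiv d\pmod 2$. Also $n\ge d+1$, since otherwise $\partial\ge n(d+1-n)\ge d$.

Put $g=(d-\partial)/2$ if $\partial>0$, and $g=d/2-1$ if $\partial=0$. Then
$$0\le g\le\lfloor(d-1)/2\rfloor,\qquad r-g\ge1 .$$

**Lemma 4.** *Let $Q$ be a piece, and fix a type of level $j$.*

1. *If the type is mixed or $j\ge(d-1)/2$, then $Q$ is strongly $r$-cheap.*
2. *If $j=d-1$, then $Q$ is $(r-g)$-cheap, and strongly so if $d=4$.*

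*Proof.* For a mixed type, part 1 follows by applying (2) to $Q-v$ with $\kappa(1,1)=1/2$. For a pure type, split $V(Q)$ into two sets inducing maximum degree at most $j$, and delete the smaller.

For part 2 we may assume $d\ge3$, as $d=2$ follows from part 1. Put $c=r-g$. Choose a vertex $v$ of degree $d$. If $\partial=1$, choose it non-adjacent to the unique vertex of degree $d-1$.

Let $T$ be the set of vertices of degree $d$ outside $N[v]$. Then $|T|\le n-d-1$, and $|T|\le n-d-2$ if $\partial=1$. In all cases $|T|\le2(c-1)$.

*Case 1: the type is pure or has both entries even.* By Lemma 1, it suffices to dominate the vertices of degree $d$ with $c$ vertices. Apply Lemma 3 to $T$. If $k\le1$, then $v$ and $c-1$ further vertices suffice. Otherwise the second bound, applied to all vertices of degree $d$, gives at most $r-d+2\le c$ vertices.

*Case 2: any other type.* Let $M$ be a perfect matching of $Q-v$, and put $H=Q-v-M$. Then $\Delta(H)\le d-1$, and $T$ is the set of vertices of degree $d-1$ in $H$.

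If $X$ dominates $T$ in $H$, then $Q-v-X$ is the union of a matching and a graph of maximum degree at most $d-2$. By Lemma 1 it is colourable.

Apply Lemma 3 to $T$ in $H$. If $k\le1$, we are done as before. So let $k\ge2$, which forces $r\ge d$. The second bound gives $|X|+1\le r-d+4$, and this is at most $c$ when $d\ge6$.

For $d\le5$, the type is $(d-2,1)$ up to symmetry. If $d$ is odd, put $Q'=Q$ and $c'=r-(d-1)/2\le c$. If $d=4$, put $Q'=Q-v$ and $c'=r-2=c-1$. It suffices to show that $Q'$ is $c'$-cheap.

In each case $Q'$ has $2c'+d$ vertices, $c'\ge d-2$, and $Q'$ has a vertex $z$ of degree at most $d-1$. Suppose no colouring exists for $(x,y)$, where $x+y=c'$. Then (1) gives
$$(d-2)x\le y\le x+d-3.$$
Hence $x\ge1$, $y=(d-2)x$, and $|V(Q')|=d(x+1)+y$.

Choose a $y$-set $Y\not\ni z$ containing all but at most one neighbour of $z$. Colour the edges meeting $Y\cup\{z\}$ blue and the rest red. Every blue $P_3$ meets $Y$, and the red edges lie on $d(x+1)-1$ vertices. This is a colouring for $(x,y)$, a contradiction. ∎

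## 4. Demands

We record a separate consequence of the Ramsey property at each level.

Let $\pi(H)$ be the largest number of vertices of $H$ covered by disjoint copies of $K_2$ and $P_3$. A *target* is an integer triple $(a,s,p)$ with $a,p\ge0$ and $s\ge1$, where $p=as$ if $a\ge1$. A graph $H$ *meets* it if $\nu_a(H)\ge s$ and, when $a=0$, also $\pi(H)\ge2s+p$. The *plain* target $(a,s)$ means $(a,s,as)$. It asks only that $\nu_a(H)\ge s$.

A *demand* on $G$ is a pair of targets $D=((a,s,p),(b,t,p'))$ such that, in every colouring of $G$, the red graph meets the first or the blue graph meets the second. We use the following terms.

- The *type* of $D$ is $(a,b)$, and $D$ inherits its level and is pure or mixed accordingly.
- Its *size* is $|D|=s+t-1$, and its *surplus* is $p+p'$.
- It is *two-sided* if $s,t\ge2$, and *one-sided* otherwise.
- A piece on $2r+1$ vertices *blocks* a pure demand $D$ if $s,t\le r<|D|$. Only two-sided demands can be blocked.

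We say that $D$ *passes* to a subgraph at cost $c$ in either of two cases. Either $|D|\le c$, and we drop $D$. Or we replace $D$ by a demand on the subgraph of the same type and of size at least $|D|-c$, without increasing $s$ or $t$. Statements about the new demand apply only when $D$ is not dropped.

**Lemma 5.** *Let $D$ be a demand on $G$. The following rules hold, also with the colours exchanged. In (R3) and (R4), $Q$ is a piece that is a component of $G$.*

**(R1)** *$D$ passes to $G-v$ at cost 1. Its size falls by exactly 1. At levels 0 and 1, its surplus falls by at most 1.*

**(R2)** *If a union $Q$ of components is $c$-cheap, then $D$ passes to $G-Q$ at cost $c$, and its size falls by exactly $c$. If $c\ge t-1$, it can be made one-sided.*

**(R3)** *If $D$ is pure and not blocked by $Q$, it passes to $G-Q$ at cost $r$. Its surplus falls by at most 1 at level 0, and by at most $\lfloor n/3\rfloor$ at level 1.*

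**(R4)** *If $x=c-t+1\ge0$ and $n-x-\lfloor x/d\rfloor<2t+p'$, then $D$ passes to $G-Q$ at cost $c$ and becomes one-sided.*

*Proof.* Assume that $|D|$ exceeds the cost. In each case we extend an arbitrary colouring of the smaller graph to $G$.

(R1) Say $s\ge2$. Colour the edges at $v$ red. Deleting $v$ lowers $\nu_a$ by at most 1 and $\pi$ by at most 3. So the red target becomes $(0,s-1,\max\{p-1,0\})$ if $a=0$, and the plain target $(a,s-1)$ otherwise.

(R2) Choose $x\le s-1$ and $y\le t-1$ with $x+y=c$, taking $y=t-1$ if $c\ge t-1$. Colour $Q$ accordingly. This leaves the plain targets $(a,s-x)$ and $(b,t-y)$.

(R3) Say $s>r$. Colour $Q$ red. The red target becomes $(0,s-r,\max\{p-1,0\})$ if $a=0$, and the plain target $(a,s-\lfloor n/3\rfloor)$ otherwise.

(R4) Choose at most $x$ vertices of $Q$ as in (I). Colour their edges red and the rest of $Q$ blue. The blue edges of $Q$ lie on fewer than $2t+p'$ vertices. So the blue target is missed unless $G-Q$ has a blue $K_{1,b+1}$. This leaves the plain targets $(a,s-x)$ and $(b,1)$. ∎

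A blocked demand may cost more than $r$. We pay for this at the complementary level.

**Lemma 6.** *Let the piece $Q$ be a component of $G$, and let $i<j$ with $i+j=d-1$. Let $D_i$ be a demand of level $i$ blocked by $Q$. Let $D_j$ be a demand of level $j$, possibly absent. If $i\le1$ and $D_j$ is mixed, assume that the surplus of $D_i$ exceeds $|D_j|$.*

*Then both pass to $G-Q$ at total cost at most $n$. The demand $D_i$ becomes one-sided, and a mixed $D_j$ loses at least $\lfloor n/3\rfloor$ in size.*

*If moreover $i=0$, $Q$ is $d$-regular, and $D_0$ has surplus at least 2, then total cost $n-1$ suffices.*

*Proof.* Let $s,t,p,p'$ be the parameters of $D_i$.

*Case 1: $D_j$ is mixed and $i\le1$.* Put $c=\min\{r,|D_j|\}$. By Lemma 4, $D_j$ passes at cost $c$. We have
$$(s+p)+(t+p')\ge(r+2)+(|D_j|+1)>2c,$$
so we may assume $t+p'>c$. Then (R4) applies to $D_i$ at cost $n-1-c$, since in that rule $n-x=c+t$. The total cost is $n-1$.

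*Case 2: $D_j$ is mixed and $i\ge2$.* By (R2), it suffices to find $c$ with $\lfloor n/3\rfloor\le c\le r$ such that $Q$ is $c$-cheap for $D_j$ and $(n-c)$-cheap for $D_i$.

If $j\ge4$, take $c=\lfloor3n/7\rfloor$. This works by (2), since $\kappa(3,1)=3/7$, $\kappa(2,2)=2/5$ and $\kappa(2,0)=4/7$.

Otherwise $(i,j,d)=(2,3,6)$, and we take $c=\lfloor4n/9\rfloor$. Use $y+\lfloor y/6\rfloor\ge(7y-5)/6$ in (1).

- A pair $(x,y)$ with no colouring for type $(2,1)$ satisfies $24x+7y+19\le6n$ and $7x+18y+13\le6n$. Weights 11 and 17 give $383(x+y)+430\le168n$. Hence $x+y<4n/9-1<c$.
- For type $(2,0)$, the second inequality is $7x+12y+7\le6n$. Weights 5 and 17 give $239(x+y)<132n$. Hence $x+y<5n/9\le n-c$.

*Case 3: $D_j$ is pure or absent.* Split $V(Q)$ into sets $V_1,V_2$ inducing maximum degrees at most $i$ and $j$. Put $c=\min\{|V_1|,r\}$. Deleting the smaller set shows that $Q$ is $c$-cheap for $D_j$. Deleting $V_2$ shows that it is $(n-c)$-cheap for $D_i$. Apply (R2).

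It remains to prove the last assertion in Case 3. Here $d$ is even. Let $\gamma\le r$ be the domination number of $Q$. Then $D_j$ passes at cost $\gamma$. We show that $D_0$ passes at cost $c=n-1-\gamma\ge r$.

Suppose that $|D_0|>c$ and that (R4) fails for both colours. Put $x=c-t+1$ and $y=c-s+1$, so that $x+y\le c$. Adding the two failed conditions and using $p+p'\ge2$ gives
$$2n\ge4c+6-(x+y)+\lfloor x/d\rfloor+\lfloor y/d\rfloor .$$
Consequently
$$2n\ge3c+6\qquad\text{and}\qquad 2n\ge(3+1/d)c+4+2/d .$$

- If $d\ge6$, Bujtás's bound gives $c\ge2n/3-1$, contradicting the first inequality.
- If $d=4$, Reed's bound gives $c\ge5n/8-1$, contradicting the second.
- If $d=2$, then $\gamma=\lceil n/3\rceil$ gives $c\ge(2n-5)/3$, again contradicting the second. ∎

Call a demand *$u$-robust* if it remains a demand after any set of at most $u$ vertices is deleted. The rules above preserve robustness, since the same extensions of colourings work after vertices of the smaller graph have been deleted.

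If $u\ge1$, we may *spend a deletion*: remove one vertex of $Q$ at no cost before applying a rule, leaving a $(u-1)$-robust demand. This has two uses.

- If $Q$ is strongly $c$-cheap, then (R2) applies at cost $c-1$.
- In (R3) at level 0, only $2r$ vertices remain, so the surplus does not fall.

## 5. The main induction

A *system* on $G$ consists of at most one demand $D_j$ at each level $j$. Put $\lambda_j=|D_j|$, with $\lambda_j=0$ if $D_j$ is absent, and let $\Lambda=\sum_j\lambda_j$. The system is *$d$-admissible* if $\Delta(G)\le d$ and:

**(∗)** *Whenever $i\in\{0,1\}$, $D_i$ is two-sided, $D_j$ is mixed and $j\le d-2i$, the surplus of $D_i$ exceeds $\lambda_j$.*

A $d$-admissible system is also $\Delta(G)$-admissible. Applying (R1) to all demands preserves (∗).

**Proposition 7.** *Suppose that $G$ carries a $d$-admissible system.*

1. *We have $e(G)\ge\Lambda$.*
2. *If $d\ge3$, $D_d$ is present, and all demands are $u$-robust, then $e(G)\ge\Lambda+(d+1)u$.*

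*Proof.* We use induction on $e(G)$. For part 1, take $d=\Delta(G)$ and $u=0$.

By Lemma 1, no demand has level above $d$, and any demand of level $d$ is mixed. In particular, an edgeless graph has no demands. If $D_d$ is absent, delete a vertex of degree $d$. By (R1) this costs at most $d$ in total, and induction applies.

So assume that $D_d$ is present, which forces $d\ge2$. Take $S,\mathcal Q,\delta,R$ from Lemma 2. That lemma, robustness and (R1) give
$$1\le\lambda_d\le\delta-u. \tag{3}$$

For $Q\in\mathcal Q$, the number $d|V(Q)|-2e(Q)$ counts the edges from $Q$ to $S$. A member that is not a piece therefore sends at least $d$ edges to $S$, and there are at most $|S|$ such members. So $\mathcal Q$ contains at least $\delta\ge u+1$ pieces. Let $G'$ be obtained from $G$ by deleting $S$ and these pieces.

**Edges removed.** A piece accounts for $e(Q)+\partial=dr+(d+\partial)/2$ edges. This equals $dr-g+d$ if $\partial>0$, and is one less if $\partial=0$. Every other member of $\mathcal Q$ accounts for at least $d$ edges. With sums taken over the pieces,
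$$e(G)-e(G')\ge\sum(dr-g)+d|\mathcal Q|-R. \tag{4}$$

**Passing the demands.** Drop $D_d$, and delete $S$ using (R1). This costs at most $\lambda_d+d|S|$. Then remove the pieces one at a time. The *ordinary* passes at a piece are as follows.

- Level $d-1$ passes at cost $r-g$, by Lemma 4 and (R2).
- Any other level $j$ that is mixed or satisfies $j\ge(d-1)/2$ passes at cost $r$, by the same results.
- A pure level $i<(d-1)/2$ passes at cost $r$, by (R3).

The only exception arises when a demand $D_i$ of the last kind is blocked. Then $D_i$ and $D_{d-1-i}$ pass together by Lemma 6. Afterwards $D_i$ is one-sided or absent, so this happens at most once for each $i$. Absent demands are charged like the others.

Each level thus has at least $u$ ordinary passes. If $u\ge1$, put
$$J=\{1\}\ \text{ for }d=3,\qquad J=\{2,3\}\ \text{ for }d=4,\qquad J=\{d-3,d-2\}\ \text{ for }d\ge5.$$
If $u=0$, put $J=\emptyset$. At each level in $J\cup\{0\}$, spend a deletion in each of the first $u$ ordinary passes. By Lemma 4, this saves $|J|u$ in total.

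**Condition (∗) is preserved.** Suppose $D_i,D_j$ satisfy the hypotheses of (∗) after a piece has been removed. Since $j\ge2$, we have $d\ge2i+2$. So $D_i$ passed by (R3).

If $j\le d-2$, then $r\ge2$. In this case $\lambda_j$ fell by at least $\lfloor n/3\rfloor$, either by Lemma 6 or because $r-1\ge\lfloor n/3\rfloor$. The surplus fell by no more.

If $j=d-1$, then $i=0$ and the surplus fell by at most 1. Meanwhile $\lambda_j$ fell by $r-g\ge1$, unless a deletion was spent at level $d-1$. In that event one was also spent at level 0, and the surplus did not fall.

So (∗) holds throughout. This justifies each use of Lemma 6.

**Total cost.** Let $E$ be the extra charge caused by Lemma 6. Each use charges $2r+1$ in place of $2r$, or in place of $2r-g$ when $i=0$. There are $\lfloor d/2\rfloor$ levels $i<(d-1)/2$, so
$$E\le\lfloor d/2\rfloor+\lfloor(d-1)/2\rfloor=d-1.$$

We claim that
$$\lambda_d+R+E\le2\delta-u+d-2. \tag{5}$$
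This is immediate unless $R=\delta$ and $\lambda_d=\delta-u$. In that case $S=\emptyset$, and there are exactly $\delta$ pieces, all $d$-regular. If $D_0$ is never blocked, then $E\le d-2$.

If $D_0$ is blocked, its initial surplus was at least $\delta-u+1$ by (∗). It lost at most $\delta-1-u$ before being blocked. So the last assertion of Lemma 6 applies, and again $E\le d-2$. This proves (5).

Let $\Lambda'$ be the total size of the resulting system on $G'$. Then
$$\Lambda-\Lambda'\le\lambda_d+d|S|+\sum(dr-g)+E-|J|u.$$
By induction, $e(G')\ge\Lambda'$. Together with (4) and (5), this gives
$$e(G)-\Lambda\ \ge\ d\delta-\lambda_d-R-E+|J|u\ \ge\ (d-2)(\delta-1)+(1+|J|)u. \tag{6}$$

Since $\delta-1\ge u$, this proves part 1, and part 2 for $d\ge4$.

If $d=3$, then $R=0$ by parity. The first inequality in (6), together with (3) and $E\le2$, gives $e(G)-\Lambda\ge2(\delta-1)+2u\ge4u$. ∎

## 6. Proof of Theorem B

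Put $d=a_{1,0}+a_{2,0}$ and $u=\sum_{c\ge3}(s_c-1)$. The matchings add $u$ copies of $d+1$ to the front of the sequence $(\ell_k)$, so
$$L=L(F_1,F_2)+(d+1)u .$$

Let $G\to(F_1,\dots,F_q)$. For every set $X$ of at most $u$ vertices, we have $G-X\to(F_1,F_2)$. Indeed, the stars at $X$ can be distributed among the colours $3,\dots,q$ without creating any of the matchings.

### The system

Let $\alpha_a$ and $\beta_a$ count the components of $F_1$ and $F_2$, respectively, with more than $a$ edges. For each $0\le j\le d$, choose a type $(a,b)$ of level $j$ with $\alpha_a,\beta_b\ge1$ that maximises $\alpha_a+\beta_b$.

Take as red target $(0,\alpha_0,\alpha_1)$ if $a=0$, and the plain target $(a,\alpha_a)$ otherwise. Choose the blue target in the same way. This defines a $u$-robust demand $D_j$ with $\lambda_j=\alpha_a+\beta_b-1$.

At levels 0 and 1 the surplus is $\alpha_1+\beta_1$. This exceeds the size of every mixed demand, so the system is $\Delta(G)$-admissible.

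Suppose $\ell_k(F_1,F_2)>j$. Then there are $i_1+i_2=k$ and $a+b=j$ with $a\le a_{1,i_1}$ and $b\le a_{2,i_2}$. Hence $i_1<\alpha_a$ and $i_2<\beta_b$, which gives $k<\lambda_j$. Therefore
$$L(F_1,F_2)=\sum_j\#\{k:\ell_k(F_1,F_2)>j\}\le\Lambda .$$

### Induction on $u$

We show that $e(G)\ge L$. If $u=0$, this follows from Proposition 7(1).

Let $u\ge1$. If $G$ has a vertex of degree at least $d+1$, delete it. The remaining graph is Ramsey for the tuple in which one matching has one edge fewer, and induction applies.

So assume $\Delta(G)\le d$. Then $D_d$ is mixed by Lemma 1. If $d\ge3$, Proposition 7(2) finishes the proof. Otherwise $a_{1,0}=a_{2,0}=1$, and the hypothesis of the theorem leaves only $q=3$.

### The remaining case

We now have $\Delta(G)\le2$ and
$$F_1=p_1P_3+k_1K_2,\qquad F_2=p_2P_3+k_2K_2,\qquad F_3=(u+1)K_2,$$
where $p_1,p_2\ge1$ and we may assume $k_1\ge k_2$. Thus $\lambda_1=p_1+k_1+p_2-1$ and $\lambda_0=\lambda_1+k_2$.

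Let $R$ be the number of odd cycles of $G$. From the other components, repeatedly delete a vertex of degree 2, and call its two edges a *unit*. This leaves a matching, say with $z$ edges. Regard each cycle $C_{2r+1}$ as $r$ two-edge paths, also called units, together with one extra edge.

If there are $W$ units, then $e(G)=2W+z+R$. Deleting $R$ vertices makes $G$ $(1,1)$-colourable, and deleting at most $W$ vertices leaves a matching. By robustness and (R1),
$$\lambda_2+u\le R,\qquad \sigma:=W-\lambda_1-u\ge0 .$$

Suppose that $e(G)<L$. Then $\lambda_0+\lambda_1+2u\ge2W+z+1$, so
$$k_2\ge z+2\sigma+1.$$

List the units so that those of each odd cycle appear consecutively and in order. Give the first $u$ units colour 3, the next $m=p_2+\sigma$ units colour 2, and the remaining $p_1+k_1-1$ units colour 1. Give the $z$ leftover edges colour 2.

If an odd cycle has units of colour 2, place its extra edge next to them and give it colour 2. Otherwise all its units have the same colour, and the extra edge receives that colour.

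In colours 1 and 3, the matching number is at most the number of units. So neither $F_1$ nor $F_3$ appears in its colour.

An odd cycle with $h\ge1$ units of colour 2 contributes $2h+1\le3h$ vertices to that colour if it is monochromatic. Otherwise it contributes $2h+2\le3h+1$ vertices, and this happens for at most two cycles. So colour 2 covers at most $3m+2z+2$ vertices. On the other hand,
$$|V(F_2)|=3p_2+2k_2\ge3m+2z+2+\sigma .$$

A copy of $F_2$ in colour 2 would force equality throughout. Then $m=p_2$, and the copy would span a disjoint union of two copies of $P_4$, $z$ single edges, and $m-2$ graphs on three vertices. A spanning union of copies of $K_2$ and $P_3$ in this graph has only $m-2<p_2$ copies of $P_3$.

The colouring therefore avoids all three forests, a contradiction. Hence $e(G)\ge L$. ∎
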